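\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sL}{\mathcal L}
\newcommand{\sX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ubd}{\overline{\dim}_B}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\begin{center}
{\Large\bf Level Sets of the Takagi Function: The Dimension Spectrum}\\[1.5\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}
Let $L(y)$ be the level set of the Takagi function $\tau$ at height $y$. Lagarias and
Maddock showed that the ordinates with $\dim_H L(y)>0$ form a set of dimension $1$,
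and asked for the dimension $f_\tau(\alpha)$ of the set where $\dim_H L(y)\ge\alpha$.
This paper identifies $f_\tau$ on the whole range $0\le\alpha\le\frac12$ as the
Legendre transform of a pressure function, and proves that it is real-analytic and
strictly concave on $(0,\frac12)$. The spectrum for local level sets is found in closed
form and is strictly smaller on this interval. The paper also proves their conjecture that
$L(\tau(x))$ has dimension $0$ for almost every $x$, and shows that the levels
with at least $t$ points have measure of exact order $1/t$.

\section{Introduction}

In 1903 Takagi \cite{Ta} introduced the continuous nowhere differentiable function
\[
\tau(x):=\sum_{n=0}^\infty 2^{-n}\,\mathrm{dist}(2^nx,\mathbb Z),\qquad 0\le x\le1 .
\]
Its range is $[0,\frac23]$. We study the size of its level sets
$L(y):=\{x:\tau(x)=y\}$, $0\le y\le\frac23$. Points $x$ are identified with binary
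expansions, so that dyadic rationals are counted twice. None of the theorems
depends on this convention.

Buczolich \cite{Bu} proved that almost every level set is finite, and de Amo et al.\
\cite{ABDF} proved that every level set has Hausdorff dimension at most $\frac12$.
Lagarias and Maddock \cite[Theorems 1.2 and 1.5]{LM} showed that large level sets are
nevertheless plentiful: the mean cardinality of $L(y)$ is infinite, and
$\{y:\dim_HL(y)>0\}$ has Hausdorff dimension $1$. They posed the problem of finding the
{\em dimension spectrum}
\[
f_\tau(\alpha):=\dim_H\{y:\ \dim_HL(y)\ge\alpha\},
\]
and of deciding whether it has the analyticity and concavity predicted by the
thermodynamic formalism. Our main result, Theorem \ref{thspec}, solves this problem.
All the results are expressed through the following counting function.

\begin{defi}{\em
For a binary word or expansion $w$, let $D_j(w)$ be the number of $0$'s minus the number
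of $1$'s among its first $j$ digits. An index $j\ge1$ with $D_j(w)=0$ is a {\em balance
point}. A word $w$ of length $2n\ge 0$ is {\em balanced} if $D_{2n}(w)=0$. Then $\tau(0.w)$
is a multiple of $4^{-n}$, and the {\em label} of $w$ is the word $v\in\{0,1,2,3\}^n$ with
$\tau(0.w)=0.v$ in base $4$. The {\em multiplicity} $a(v)$ is the number of balanced words
with label $v$.}
\end{defi}

\subsection{Generic level sets: Results}

Almost every $x$ has infinitely many balance points. Let $V_k(x)$ be the label of the
prefix of $x$ ending at the $k$-th one. We show in Sect.~\ref{secrand} that the constant
\begin{equation}\label{kappa}
\kappa:=\lim_{k\to\infty}\frac1k\int_0^1\log_2a(V_k(x))\,dx
\end{equation}
exists and satisfies $1<\kappa<\infty$. We write $\meas$ for Lebesgue measure.

\begin{theorem}\label{thord}{\em (Cardinality of ordinate generic level sets)}

(1) There is a constant $c_1>0$ such that for all $t\ge1$,
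\[
\frac{c_1}{t}\le\meas\{y:|L(y)|\ge t\}\le\frac2t .
\]

(2) As $t\to\infty$, $\ \int_0^{2/3}\min(|L(y)|,t)\,dy\sim\kappa^{-1}\log_2t$.
\end{theorem}

This is proved in Sect.~\ref{secord}. It is a quantitative form of both parts of
\cite[Theorem 1.2]{LM}. The individual cardinalities were studied by Allaart \cite{A2},
and Jiang \cite{Ji} recently showed that each positive even cardinality occurs on a set of
positive measure.

If instead the abscissa $x$ is drawn at random, then $L(\tau(x))$ is almost surely
uncountable \cite{LM0}. Conjecture 1.3 of \cite{LM} asserts that it has Hausdorff dimension
$0$. Let $N_n(y)$ be the number of binary words of length $2n$ that are prefixes of points
of $L(y)$, and let $k_n(x)$ be the number of balance points of $x$ in $[1,2n]$.

\begin{theorem}\label{thabs}{\em (Size of abscissa generic level sets)}
For almost every $x\in[0,1]$,
\[
\log_2N_n(\tau(x))\sim\kappa\,k_n(x)\qquad(n\to\infty),
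\]
and $L(\tau(x))$ has box dimension $0$, hence Hausdorff dimension $0$. For uniformly
distributed $x$, the quantity $(2n)^{-1/2}\log_2N_n(\tau(x))$ converges in law to
$\kappa|\mathcal N|$, where $\mathcal N$ is standard normal.
\end{theorem}

Theorem \ref{thabs}, which contains the conjecture, is proved in Sect.~\ref{secabs}.

\subsection{Dimension spectrum: Results}

For $q\ge1$ define the {\em pressure}
\begin{equation}\label{press}
P(q):=\lim_{n\to\infty}\frac1n\log_4Z_n(q),\qquad Z_n(q):=\sum_{v\in\{0,1,2,3\}^n}a(v)^q .
\end{equation}

\begin{theorem}\label{thspec}{\em (Dimension spectrum of level sets)}

(1) For every $0\le\alpha\le\frac12$,
\[
f_\tau(\alpha)=\dim_H\{y:\dim_HL(y)=\alpha\}=\inf_{q\ge1}\big(P(q)-q\alpha\big).
\]
The same holds when level sets are measured by upper or lower box dimension.

(2) The function $f_\tau$ is continuous on $[0,\frac12]$, with $f_\tau(0)=1$ and
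$f_\tau(\frac12)=0$. On $(0,\frac12)$ it is real-analytic, $f_\tau''<0$, and $f_\tau'$
decreases from $-1$ to $-\infty$.

(3) As $\alpha\to0^+$,
\[
f_\tau(\alpha)=1-\alpha-\frac{\alpha^2}{2\kappa^2\ln2}+o(\alpha^2).
\]
\end{theorem}

The only earlier estimate we know for $0<\alpha\le\frac12$ is the lower bound
$f_\tau(\alpha)\ge1-O(\alpha\log\frac1\alpha)$ for small $\alpha$ from \cite{LM}.
The proof shows that every number in $[0,\frac12]$ is the dimension of a level set,
which answers a question recorded in \cite[Sect.~6.3]{AK}.

The {\em local level set} of $x$, introduced in \cite{LM0}, is
$L_x^{loc}:=\{x':|D_j(x')|=|D_j(x)|\text{ for all }j\}$. It is contained in $L(\tau(x))$.
These sets are parameterized by $\Omega^L:=\{x:D_j(x)\ge0\text{ for all }j\}$. Lagarias and
Maddock also asked for
\[
f^*_\tau(\alpha):=\dim_H\{x\in\Omega^L:\dim_HL_x^{loc}\ge\alpha\},
\]
and raised the possibility that $f^*_\tau=f_\tau$. This equality is false.

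\begin{theorem}\label{thloc}{\em (Dimension spectrum of local level sets)}
For $0\le\alpha\le\frac12$, with $0\log_20=0$,
\[
f^*_\tau(\alpha)=(1-\alpha)\log_2(2-2\alpha)-(\tfrac12-\alpha)\log_2(1-2\alpha).
\]
For $0<\alpha<\frac12$ we have $f^*_\tau(\alpha)<f_\tau(\alpha)<1-\alpha$.
\end{theorem}

Theorems \ref{thspec} and \ref{thloc} are proved in Sect.~\ref{secspec}, from the
properties of $P$ established in Sects.~\ref{secpress} and \ref{secan}.

\subsection{Discussion}

A balanced word marks a small copy of the graph of $\tau$, called a hump in \cite{A1}, and
$a(v)$ counts the humps of one size at one height. Our geometric input, Lemma \ref{letile},
is a form of the monotonicity results in \cite{Bu}, \cite{LM0} and \cite[Sect.~3]{A1}.
The inequalities $\kappa>1$ and $f^*_\tau<f_\tau$ arise because humps belonging to
different local level sets can have the same size and height.

B\'ar\'any, Ferguson and Simon \cite{BFS} obtained a Legendre formula for slices of the
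Sierpi\'nski gasket, using the pressure of products of finite nonnegative matrices
\cite{FL}. Our approach to analyticity follows the projective transfer operator method
for matrix products, for which see Guivarc'h and Le Page \cite{GL} and Hautec{\oe}ur
\cite{Ha}. Their theorems are finite-dimensional, whereas the matrices here are infinite
because the slopes $D_j$ are unbounded. We prove the required spectral properties directly.
The proof of Theorem \ref{thord} is in the spirit of Kesten's renewal method \cite{Ke}.

We have no closed form for $P$ or $\kappa$, although (\ref{effective}) below computes $P$
to any given accuracy. We also do not prove that $t\,\meas\{y:|L(y)|\ge t\}$ converges.
By Theorem \ref{thord}(2), the only possible limit is $1/(\kappa\ln2)$.

\section{Preliminaries: Coding of Level Sets}\label{secprel}

For a word $v$ we write $|v|$ for its length, $v|j$ for its prefix of length $j$, and
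$v(i,j]:=v_{i+1}\cdots v_j$. The empty word is $\emptyset$, and $a(\emptyset)=1$.
For an ordinate $y$, the word $y|j$ consists of the first $j$ digits of the base $4$
expansion of $y$ that does not end in $333\cdots$. Sums over $|v|=n$ run over
$\{0,1,2,3\}^n$.

\subsection{Blocks and codewords}

For a binary word $w$ of length $n$ put $D(w):=D_n(w)$ and
$\tau(w):=\tau(0.w)\in2^{-n}\mathbb Z$. The series for $\tau$ gives the self-similarity
relation (\cite[Lemma 2.3]{LM})
\begin{equation}\label{self}
\tau(0.w+2^{-n}t)=\tau(w)+2^{-n}\big(\tau(t)+D(w)\,t\big),\qquad0\le t\le1 .
\end{equation}
In particular, the label of a concatenation of balanced words is the concatenation of
their labels. Call a nonempty word $w$ {\em positive} if $D_j(w)>0$ for $1\le j\le|w|$.
When $D(w)\ge0$ put $J(w):=[\tau(w),\tau(w)+D(w)2^{-|w|}]$.

\begin{lemma}\label{letile}{\em (Tiling)}
For each $n\ge1$ the intervals $J(w)$, with $w$ positive of length $n$, have disjoint
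interiors and union $[0,\frac12]$.
\end{lemma}

\paragraph{Proof.}
We have $J(0)=[0,\frac12]$. Let $w$ be positive of length $n$. By (\ref{self}),
$\tau(w0)=\tau(w)$ and $\tau(w1)=\tau(w)+(D(w)+1)2^{-n-1}$. So $J(w0)$ and $J(w1)$ split
$J(w)$ into a left and a right part. The word $w1$ fails to be positive exactly when
$D(w)=1$, and then $J(w1)$ is the right endpoint of $J(w)$. The lemma follows by
induction. $~~\Box$\medskip

A {\em block} is a nonempty balanced word whose only balance point is its last index. Every
balanced word is uniquely a concatenation of blocks. A {\em codeword} is the label of a
block, and $\sC$ denotes the set of codewords.

\begin{lemma}\label{lecode}{\em (Codewords)}

(1) Each codeword is the label of exactly two blocks. The number of codewords of length
$m$ is the Catalan number $\frac1m\binom{2m-2}{m-1}$.

(2) The words $2,20,200,\dots$ are codewords. Every other codeword begins with $0$ or $1$,
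ends with $0$, and has a nonzero digit.

(3) The words $120$, $200000$ and their concatenation $c^*:=120200000$ are codewords.
\end{lemma}

\paragraph{Proof.}
(1) The blocks of length $2m$ are the words $w1$, with $w$ positive of length $2m-1$ and
$D(w)=1$, together with their complements. Such $w$ are counted by the stated Catalan
number. A block and its complement have the same label, by (\ref{self}) and
$\tau(1-x)=\tau(x)$. The numbers $\tau(w1)$ are the right endpoints of the intervals
$J(w)$, so they are distinct points of $(0,\frac12]$.

(2) The block $0(01)^k1$ has $\tau=\frac12$, by the splitting rule in the last proof. Any
other codeword represents a number in $(0,\frac12)$ and has length $m\ge2$. It labels a
block $w11$ with $D(w)=2$, and (\ref{self}) gives
$\tau(w11)=\tau(w)+2\cdot4^{1-m}\in4^{1-m}\mathbb Z$. So its last digit is $0$.

(3) The block $000111$ has $\tau=\frac38$. The block $001\,0^7\,1^8$, of length $18$, has
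$\tau=\tau(\frac18+2^{-10})=\frac38+\frac1{128}$. $~~\Box$\medskip

By (1), $a(v)$ is the sum of $2^k$ over all factorizations $v=c_1\cdots c_k$ into
codewords. We have
\begin{equation}\label{super}
a(uv)\ge a(u)a(v),\qquad\sum_{|v|=n}a(v)=\binom{2n}n\le4^n,\qquad a(c^*)\ge6 .
\end{equation}

\subsection{Covering bounds}

Put $A(v):=\sum_{j=0}^{|v|}a(v|j)$.

\begin{lemma}\label{lecover}{\em (Covering a level set)}
For all $y$ and $n$ we have $N_n(y)\le4A(y|n)$.
\end{lemma}

\paragraph{Proof.}
Write the prefix of length $2n$ of a point of $L(y)$ as $w'w$, where $w'$ is its longest
balanced prefix, and let $|w'|=2j$. By (\ref{self}), $y':=4^j(y-\tau(w'))$ lies in
$[0,\frac23]$. So $w'$ has label $y|j$, and $y'$ depends only on $y$ and $j$.
If $w$ is nonempty, then up to complementation it is positive, and (\ref{self}) gives
$y'\in J(w)+[0,\frac23\,2^{-|w|}]$. The intervals of the tiling have length at least
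$2^{-|w|}$, so at most two positive $w$ qualify. Thus each $j$ contributes at most
$4a(y|j)$ prefixes. $~~\Box$

\begin{lemma}\label{lemoran}{\em (Concatenation sets)}
For $n\ge n_0$ let $E_n$ be a nonempty set of base $4$ words of length $n$, or of binary
words of length $2n$. The set of numbers $0.v_{n_0}v_{n_0+1}\cdots$ with $v_n\in E_n$ has
Hausdorff dimension at least $s:=\liminf\frac1n\log_4|E_n|$.
\end{lemma}

\paragraph{Proof.}
Choose the $v_n$ independently and uniformly, and put $l_n=n_0+\dots+n$. An interval of
length at most $4^{-l_n}$ receives mass at most $4^{-(s-o(1))l_n}$. Since
$l_{n+1}/l_n\to1$, the mass distribution principle applies. $~~\Box$

\section{Generic Level Sets}

\subsection{Random codewords}\label{secrand}

Let $x$ be uniform in $[0,1]$. The labels $c_1,c_2,\dots$ of its successive blocks are
independent, with $\PP(c_i=c)=2\cdot4^{-|c|}$ for $c\in\sC$. We have $V_k=c_1\cdots c_k$
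and $\tau(x)=0.c_1c_2\cdots$. Put $T_k:=|V_k|$ and $p_m:=\PP(|c_1|=m)$.
Lemma \ref{lecode}(1) gives
\begin{equation}\label{green}
\sum_{k\ge0}\PP(V_k=v)=a(v)4^{-|v|},\qquad\sum_mp_mz^m=1-\sqrt{1-z}.
\end{equation}
Since $p_m$ has order $m^{-3/2}$, both $\sum p_m^{3/4}$ and $\EE|c_1|^{1/4}$ are finite.
Consequently $\EE\,T_k^{1/4}=O(k)$.

\begin{lemma}\label{lekappa}{\em (The constant $\kappa$)}
The limit (\ref{kappa}) exists, equals $\sup_k\frac1k\EE\log_2a(V_k)$, and lies in
$(1,\infty)$. Moreover $\EE\,a(V_k)^{1/4}<\infty$ for each $k$, and
$\liminf\frac1k\log_2a(V_k)\ge\kappa$ almost surely.
\end{lemma}

\paragraph{Proof.}
Given $|c_i|=m_i$ for $i\le k$, each value of $V_k$ has probability at most
$4^{-T_k}\prod(2/p_{m_i})$. By (\ref{super}) the conditional mean of $a(V_k)$ is at most
$\prod(2/p_{m_i})$. Jensen's inequality gives
$\EE\,a(V_k)^{1/4}\le(2^{1/4}\sum p_m^{3/4})^k$, and so $\EE\log_2a(V_k)=O(k)$.
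This sequence is superadditive, so the limit is finite and equals the supremum. It exceeds
$1$ because $a(c)\ge2$ on $\sC$ and $a(c^*)\ge6$. For the last assertion, group the
codewords $r$ at a time, apply (\ref{super}) and the strong law, and let $r\to\infty$.
$~~\Box$\medskip

For a given $r$ put $W_i:=c_{r(i-1)+1}\cdots c_{ri}$ and
$\Lambda_i:=(|W_i|,\lceil\log_2a(W_i)\rceil)$. Let $\pi(m,b):=\PP(\Lambda_1=(m,b))$.
Define $\rho_i:=2^b/\pi(m,b)\ge1$ when $\Lambda_i=(m,b)$, and put $R_k:=\rho_1\cdots\rho_k$.

\begin{lemma}\label{ledens}{\em (Conditional density bound)}
We have
\begin{equation}\label{dens}
\PP(V_{rk}=v\mid\Lambda_1,\dots,\Lambda_k)\le R_k\,4^{-|v|}.
\end{equation}
Moreover $\EE\rho_1^t<\infty$ for small $t>0$, and $\EE\log_2\rho_1\le r\kappa+O(\log r)$
as $r\to\infty$.
\end{lemma}

\paragraph{Proof.}
By (\ref{green}), $\PP(W_i=u\mid\Lambda_i)\le\rho_i4^{-|u|}$. Once the lengths $|W_i|$ are
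given, $V_{rk}$ determines $W_1,\dots,W_k$. This proves (\ref{dens}).

Write $\Lambda_1=(m,b)$, so that $m,b\ge1$. H\"older's inequality gives
\[
\EE\rho_1^t=\sum\pi(m,b)^{1-t}2^{tb}\le
\Big(\EE\,(2^bm^2b^2)^{t/(1-t)}\Big)^{1-t}\Big(\sum(mb)^{-2}\Big)^t .
\]
This is finite for small $t$, because $m$ and $2^b$ have moments of order $\frac14$.
Since $\sum(2mb)^{-2}\le1$, Gibbs' inequality gives
$\EE\log_2\rho_1\le\EE b+2\,\EE\log_2(2mb)$. Now use $\EE b\le r\kappa+1$,
$\EE m^{1/4}=O(r)$ and Jensen's inequality. $~~\Box$

\subsection{Abscissa view}\label{secabs}

\paragraph{Proof of Theorem \ref{thabs}.}
Fix $r$. By (\ref{super}), $\sum_{|v|=n}A(v)\le(n+1)4^n$. So by (\ref{dens}) the conditional
mean of $A(V_{rk})$ is at most $(T_{rk}+1)R_k$. By Markov's inequality and the
Borel--Cantelli lemma, almost surely
\[
A(V_{rk})\le k^2(T_{rk}+1)R_k\quad\text{and}\quad T_{rk}\le k^{12}
\]
for all large $k$. The strong law gives $\frac1k\log_2R_k\to\EE\log_2\rho_1$.
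Since $A(V_k)$ increases with $k$ and $r$ is arbitrary, Lemma \ref{ledens} yields
$\limsup\frac1k\log_2A(V_k)\le\kappa$ almost surely.

Let $k=k_n(x)$, so that $T_k\le n<T_{k+1}$. Replacing the first $k$ blocks of $x$ by any
balanced word with the same label does not change $\tau(x)$. Together with
Lemma \ref{lecover} this gives
\[
a(V_k)\le N_n(\tau(x))\le4A(V_{k+1}).
\]
With Lemma \ref{lekappa} we obtain $\log_2N_n(\tau(x))\sim\kappa k_n(x)$.
As $\EE|c_1|=\infty$, almost surely $k_n(x)=o(n)$, so the box dimension is $0$.
Finally, $k_n$ counts the returns to the origin of a simple random walk in $2n$ steps, so
$k_n/\sqrt{2n}$ converges in law to $|\mathcal N|$ (\cite[Ch.~III]{Fe}). $~~\Box$

\subsection{Ordinate view}\label{secord}

\paragraph{Proof of Theorem \ref{thord}.}
Put $G(y):=|L(y)|$. We start from Allaart's formula \cite[Sect.~3]{A1}: for almost every $y$,
\begin{equation}\label{card}
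G(y)=2\sum_va(v)\,\one\big[0<4^{|v|}(y-0.v)<\tfrac12\big].
\end{equation}
Here is a short derivation. The ordinates of points with infinitely many balance points
form a null set, since for each $k$ they are covered by intervals of total length
$(\sum_{c\in\sC}4^{-|c|})^k=2^{-k}$. Every other expansion is uniquely a balanced word
followed by a sequence with all prefixes positive, or by the complement of such a sequence.
On sequences with all prefixes positive, $\tau$ has values in $[0,\frac12]$ and takes each
non-dyadic value there once, by Lemma \ref{letile}.

Let $U$ be uniform in $[0,\frac12]$ and independent of the $c_i$. Define
\[
y_0:=U,\qquad y_{k+1}:=0.c_{k+1}+4^{-|c_{k+1}|}y_k,\qquad\ell_k:=G(y_k).
\]
Then $y_k$ has the law of $0.V_k+4^{-T_k}U$. So (\ref{green}) and (\ref{card}) give, for
measurable $\varphi\ge0$,
\begin{equation}\label{bias}
\int\varphi(y)G(y)\,dy=\sum_{k\ge0}\EE\,\varphi(y_k).
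\end{equation}
We have $\ell_0\ge1$, and $\ell_{k+1}\ge2\ell_k$ because each codeword labels two blocks.

(1) By (\ref{bias}),
\begin{equation}\label{tail}
\meas\{G\ge t\}=\EE\sum_k\ell_k^{-1}\one[\ell_k\ge t]\le\frac2t .
\end{equation}
For the lower bound, let $\ell$ be the first term of $(\ell_k)$ that is at least $t$, and
let $K\ge1$. Then $\PP(\ell\ge Kt)\le\PP(\ell_0\ge Kt)+\sum_{j\ge0,\,m\ge1}Q_{j,m}$, where
\[
Q_{j,m}:=\sum_k\PP\big(2^{-j-1}t\le\ell_k<2^{-j}t,\ \ |c_{k+1}|=m,\ \ \ell_{k+1}\ge Kt\big).
\]
At most one $k$ satisfies the first condition, and $c_{k+1}$ is independent of $y_k$. Hence
$Q_{j,m}\le p_m$. On the other hand, (\ref{bias}) and (\ref{tail}) give
\[
Q_{j,m}\le2^{-j}t\sum_{c\in\sC,\,|c|=m}2\cdot4^{-m}\int_0^1\one[G(0.c+4^{-m}y)\ge Kt]\,dy
\le2^{1-j}t\,\meas\{G\ge Kt\}\le\frac{2^{2-j}}K .
\]
Thus $Q_{j,m}\le p_m^{3/4}(2^{2-j}/K)^{1/4}$. Since also $\PP(\ell_0\ge Kt)\le4/K$, we get
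$\PP(\ell\ge Kt)=O(K^{-1/4})$ uniformly in $t\ge1$. Fix $K$ making this at most $\frac12$.
The identity in (\ref{tail}) then gives $\meas\{G\ge t\}\ge\EE\,\ell^{-1}\ge1/(2Kt)$.

(2) We have $G(0.V_k+4^{-T_k}U)\ge a(V_k)$. Given $\Lambda_1,\dots,\Lambda_k$, the point
$0.V_{rk}+4^{-T_{rk}}U$ has density at most $2R_k$. So by (\ref{tail}), the value of $G$ there
exceeds $kR_k$ with probability at most $4/k$. Lemmas \ref{lekappa} and \ref{ledens} and the
monotonicity of $\ell_k$ now show that $\frac1k\log_2\ell_k\to\kappa$ in probability.
Hence $n_t:=|\{k:\ell_k<t\}|$ satisfies $n_t/\log_2t\to1/\kappa$ in probability, and also in
mean, since $n_t\le1+\log_2t$. By (\ref{bias}) and (\ref{tail}),
$\int\min(G,t)\,dy=\EE\,n_t+O(1)$. $~~\Box$

\section{Bounds for the Pressure Function}\label{secpress}

By (\ref{super}) the sequence $Z_n(q)$ is supermultiplicative and at most $4^{qn}$. So the
limit (\ref{press}) exists, and $\lambda(q):=4^{P(q)}$ satisfies $Z_n(q)\le\lambda(q)^n$.
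The function $P$ is convex and nondecreasing, and $P(1)=1$.

\begin{lemma}\label{lemax}{\em (Largest multiplicities)}
If $v$ has length $n$ and has $n_2$ digits equal to $2$, then
$a(v)\le2^{n_2}(1.9)^{n-n_2}$. Hence $\lambda(q)\le2^q+3\,(1.9)^q$.
\end{lemma}

\paragraph{Proof.}
Put $a_j:=a(v|j)$. For $j\ge1$, $a_j$ is twice the sum of the $a_i$ with $i<j$ and
$v(i,j]\in\sC$. Let $m_j$ be the sum of the $a_i$ with $i<j$ and $v_{i+1}\in\{0,1\}$, and put
$\Phi_j:=a_j+0.8\,m_j$. Thus $\Phi_0=1$.

Cut $v$ before each nonzero digit. An initial run of zeros changes $\Phi$ to $0.8$. Any other
piece has the form $e0^k$ with $e\ne0$, at positions $j+1,\dots,j+k+1$. By
Lemma \ref{lecode}(2), $a_{j+1}=2a_j$ if $e=2$, and $a_{j+1}=0$ otherwise.

If $k=0$, then $(a_{j+1},m_{j+1})$ equals $(0,a_j+m_j)$, $(2a_j,m_j)$, $(0,m_j)$ for
$e=1,2,3$ respectively. So $\Phi$ at most doubles if $e=2$, and does not increase otherwise.

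Let $k\ge1$. A codeword $v(i,j']$ ending in the piece has a nonzero digit, so $i\le j$.
If $i<j$, it has a nonzero digit after its first, so it begins with $0$ or $1$. Hence
$a_{j'}\le2(a_j+m_j)$ throughout the piece, and
\[
m_{j+k+1}=m_j+\one[e=1]\,a_j+\sum_{i=j+1}^{j+k}a_i\le2k\,a_j+(2k-1)m_j .
\]
Therefore
\[
\Phi_{j+k+1}\le(2+1.6k)\,a_j+(1.5+2k)\,0.8\,m_j\le(1.6+2k)\Phi_j\le(1.9)^{k+1}\Phi_j .
\]
Multiplying over the pieces proves the lemma. $~~\Box$\medskip

With Lemma \ref{lecover} this recovers the bound $\ubd L(y)\le\frac12$ of \cite{ABDF}.

\begin{lemma}\label{lestrict}{\em (Effect of coincident labels)}
For $q>1$,
\[
\lambda(q)>\lambda^*(q):=\frac{4^q}{2^q-1}>\max(4,2^q).
\]
\end{lemma}

\paragraph{Proof.}
The second inequality is elementary. The series
\begin{equation}\label{gq}
g_q(z):=2^q\sum_{c\in\sC}z^{|c|}=2^{q-1}\big(1-\sqrt{1-4z}\big)
\end{equation}
equals $1$ at $z=1/\lambda^*(q)$. Summing over factorizations $v=c_1\cdots c_k$ and using
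(\ref{super}),
\[
a(v)^q=\sum2^ka(v)^{q-1}\ge\sum\prod_{i=1}^k2a(c_i)^{q-1}.
\]
Since $a(c)\ge2$ on $\sC$ and $a(c^*)\ge6$, it follows that for $0<z\le\frac14$,
\[
\sum_nZ_n(q)z^n\ge\sum_k\big(g_q(z)+2(6^{q-1}-2^{q-1})z^9\big)^k .
\]
The right side diverges for some $z<1/\lambda^*(q)$. $~~\Box$\medskip

By these two lemmas, the convex function $P(q)-q/2$ is positive and tends to $0$ as
$q\to\infty$. So its one-sided derivatives are negative and tend to $0$:
\begin{equation}\label{slope}
P'(q)<\tfrac12,\qquad\lim_{q\to\infty}P'(q)=\tfrac12 .
\end{equation}

\begin{lemma}\label{lenear}{\em (Pressure near $q=1$)}
As $t\to0^+$, $\ P(1+t)=1+\frac12\kappa^2(\ln2)\,t^2+o(t^2)$.
\end{lemma}

\paragraph{Proof.}
Fix $\beta>0$, let $0<t<1$, and put $s=\beta^2t^2$. By (\ref{green}),
\begin{equation}\label{series}
\sum_nZ_n(1+t)\,4^{-n}e^{-sn}=\sum_ku_k,\qquad u_k:=\EE\big[a(V_k)^te^{-sT_k}\big].
\end{equation}
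Since $u_{k+1}\ge u_1u_k$, this series converges if and only if $\sum_ku_{rk}$ does.
By (\ref{dens}) the conditional mean of $a(V_{rk})$ is at most $R_k$. So (\ref{super}) and
Jensen's inequality give
\[
\big(\EE[a(W_1)^te^{-sT_r}]\big)^k\le u_{rk}\le\big(\EE[\rho_1^te^{-sT_r}]\big)^k .
\]
By (\ref{green}), $\EE e^{-sT_r}=(1-\sqrt{1-e^{-s}})^r=1-r\beta t+o(t)$. If $Y\ge1$ has a
finite moment of some positive order, dominated convergence therefore gives
\[
\EE[Y^te^{-sT_r}]=1+t\,(\EE\ln Y-r\beta)+o(t).
\]
Apply this to $Y=a(W_1)$ and $Y=\rho_1$, with $r$ large and fixed. By Lemmas \ref{lekappa}
and \ref{ledens}, for all small $t$ the series (\ref{series}) diverges if
$\beta<\kappa\ln2$ and converges if $\beta>\kappa\ln2$. Hence
$\ln(\lambda(1+t)/4)\sim(\kappa\ln2)^2t^2$. $~~\Box$

\section{Analyticity of the Pressure Function}\label{secan}

\begin{theorem}\label{than}{\em (Analyticity and strict convexity)}
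The function $P$ is real-analytic on $(1,\infty)$, and $P''(q)>0$ for every $q>1$.
\end{theorem}

The proof occupies this section. Fix $q>1$ and put $\lambda=\lambda(q)$ and
$\eta:=(4/\lambda)^{1/q}<1$. Constants $C$ may depend on $q$. For a function $g\ge0$ on words
define
\[
\av g_n:=\Big(\lambda^{-n}\sum_{|v|=n}g(v)^q\Big)^{1/q}.
\]
This satisfies Minkowski's inequality. If $g'(v)=g(v(i,j])$ for fixed $i,j$ with $j-i=n-l$,
then $\av{g'}_n=\eta^l\av g_{n-l}$.

\subsection{Multiplicities as matrix products}

Consider the space $\ell^1$ on the set of all finite base $4$ words, with norm $|\cdot|$ and
unit vectors $\delta_s$. For a digit $e$ define an operator, acting on the right, by
\[
\delta_sM_e:=\delta_{se}+2\cdot\one[se\in\sC]\,\delta_\emptyset .
\]
The index $s$ records the part of a codeword read so far. For $|v|=n$ put
$M_v:=M_{v_1}\cdots M_{v_n}$, and let $\|v\|\le3^n$ be its operator norm. Induction on $n$
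gives, for every word $s$ and every vector $\bx\ge0$,
\begin{align}
\delta_sM_v&=\delta_{sv}+2\sum_{i=1}^n\one[s\,(v|i)\in\sC]\ \delta_\emptyset M_{v(i,n]},
\label{first}\\
|\bx M_v|&=|\bx|+\sum_{j=1}^n(\bx M_{v|j})(\emptyset).\label{mass}
\end{align}
In particular $(\delta_\emptyset M_v)(\emptyset)=a(v)$ and $|\delta_\emptyset M_v|=A(v)$,
so that $a(v)\le A(v)\le\|v\|$.

\begin{lemma}\label{letwo}{\em (Two-sided bounds)}
Let $S_n(q):=\sum_{|v|=n}\|v\|^q$. For all $n\ge0$,
\[
C^{-1}\lambda^n\le Z_n(q)\le\lambda^n\le S_n(q)\le C\lambda^n .
\]
\end{lemma}

\paragraph{Proof.}
By (\ref{first}), $\|v\|\le1+2\sum_{1\le i\le j\le n}a(v(i,j])$. Hence
\begin{equation}\label{mink}
(\lambda^{-n}S_n)^{1/q}\le\eta^n+2\sum_{l=1}^nl\,\eta^l\av a_{n-l}.
\end{equation}
As $\av a_j\le1$, this gives $S_n\le C\lambda^n$. The sequence $S_n\ge Z_n$ is
submultiplicative with growth rate $\lambda$, so $S_n\ge\lambda^n$. Choose $R$ with
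$\eta^R+2\sum_{l>R}l\eta^l\le\frac12$. For $n\ge R$, (\ref{mink}) shows that
$\av a_{n-l}\ge C^{-1}$ for some $l\le R$. Since $Z_n\ge Z_{n-l}$, and $Z_n\ge1$ always, the
first inequality follows. $~~\Box$

\paragraph{Remark.}
By (\ref{super}), $4^lZ_{n-l}\le(2n+1)Z_n$. Inserting this in (\ref{mink}) gives
\begin{equation}\label{effective}
0\le P(q)-\frac1n\log_4Z_n(q)\le\frac1n\log_4\big((n+1)^{2q}(2n+1)\big).
\end{equation}

\subsection{Runs of the digit 2}

Let $\omega_k:=22\cdots2$ ($k$ digits) and $\xi:=\sum_{i\ge0}2^{-i}\delta_{\omega_i}$.
Since $\omega_i\in\sC$ only for $i=1$, we have
$\delta_\emptyset M_{\omega_l}=\sum_{i=0}^l2^{l-i}\delta_{\omega_i}$, which is at distance $1$
from $2^l\xi$. So by (\ref{first}), for every $\bx\ge0$ and $k\ge1$ there is a number $\beta$
with
\begin{equation}\label{run}
|\bx M_{\omega_k}-\beta\xi|\le(2k+1)|\bx|,\qquad2^k\bx(\emptyset)\le\beta\le2^{k+1}|\bx| .
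\end{equation}
Thus $\|\omega_k\|=O(2^k)$, and $M_{\omega_k}$ is close to an operator of rank one.
The next lemma, which is used twice, measures the mass created by inserting $\omega_k$
into words. Put $\gamma_k:=(2^q/\lambda)^k$. By Lemma \ref{lestrict}, $\gamma_k\to0$.

\begin{lemma}\label{leins}{\em (Insertion of runs)}
Let $g\ge0$ and $0\le g'\le a$ be functions on words, and let $c_0>0$. Suppose that
$\av g_j^q\ge c_0$ for infinitely many $j$, that $\av{g'}_j^q\ge c_0$ for all $j$, and that
$g(u\omega_ku')\le\eps_k2^k\|u\|\,\|u'\|$ for all $u,u',k$. Put
\[
F_k(v):=\max\{2^kg(u)g'(u'):\ v=u\omega_ku'\},
\]
with $F_k(v)=0$ if $v$ does not contain $\omega_k$. Then for all $k,J\ge1$ there is an $n$
with
\[
\av{F_k}_n^q\ge c_0^2\,J\gamma_k-C\eps_k^q\,(J\gamma_k)^2 .
\]
\end{lemma}

\paragraph{Proof.}
Choose $j_1<\dots<j_J$, with gaps at least $k$, such that $\av g_{j_i}^q\ge c_0$. Let
$n=j_J+k$. Put $F^{(i)}(v):=2^kg(u)g'(u')$ if $v=u\omega_ku'$ with $|u|=j_i$, and
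$F^{(i)}(v):=0$ otherwise. Then $\av{F^{(i)}}_n^q\ge c_0^2\gamma_k$.

For $i<i'$, the function $\min(F^{(i)},F^{(i')})$ vanishes unless
$v=u_1\omega_ku_2\omega_ku_3$ with the runs in the two prescribed places. In that case
$F^{(i')}(v)\le\eps_k4^k\|u_1\|\|u_2\|\|u_3\|$. So Lemma \ref{letwo} gives
$\av{\min(F^{(i)},F^{(i')})}_n^q\le C\eps_k^q\gamma_k^2$. Now apply the inequality
$\max_it_i\ge\sum_it_i-\sum_{i<i'}\min(t_i,t_{i'})$ to $t_i=F^{(i)}(v)^q$ and sum over $v$.
$~~\Box$\medskip

For vectors $\bx,\bx'$ put
$|\bx\wedge\bx'|:=\frac12\sum_{s,s'}|\bx(s)\bx'(s')-\bx(s')\bx'(s)|\le|\bx||\bx'|$, and define
\[
d(v):=\sup_{s,s'}|\delta_sM_v\wedge\delta_{s'}M_v|^{1/2}\le\|v\| .
\]
By bilinearity $|\bx M_v\wedge\bx'M_v|\le d(v)^2|\bx\wedge\bx'|$, so $d(uv)\le d(u)d(v)$.
Since $\xi\wedge\xi=0$, (\ref{run}) gives $d(\omega_k)^2=O(k2^k)$.

\begin{lemma}\label{lecontr}{\em (Average contraction)}
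We have $\av d_n\to0$ as $n\to\infty$.
\end{lemma}

\paragraph{Proof.}
Put $b(u):=\sup_s(\delta_sM_u)(\emptyset)\le\|u\|$ and $g:=\min(b,d)$. We first show that
$\av g_j\to0$. If not, Lemma \ref{leins} applies with $g'=a$, some $c_0>0$, and
$\eps_k=2^{-k}d(\omega_k)\to0$. We have $F_k(v)\le\|v\|$, because
\[
(\delta_sM_{u\omega_ku'})(\emptyset)\ge(\delta_sM_u)(\emptyset)\,2^ka(u').
\]
Given $T>0$, take $J=\lceil T/\gamma_k\rceil$ and let $k\to\infty$. We obtain
$\sup_n\lambda^{-n}S_n\ge c_0^2T$. For large $T$ this contradicts Lemma \ref{letwo}.

By (\ref{mass}), $d(v)\le\|v\|\le1+\sum_{j=1}^nb(v|j)$. Also $d(v)\le3^{n-j}d(v|j)$. Hence
\[
d(v)\le1+\sum_{j=1}^n\min\big(b(v|j),d(v)\big)
\le1+\sum_{j=1}^n\min\big(b(v|j),\,3^{n-j}g(v|j)\big).
\]
It follows that $\av d_n\le\eta^n+\sum_{l=0}^{n-1}\eta^l\min(C,3^l\av g_{n-l})$. This tends
to $0$ by dominated convergence. $~~\Box$

\subsection{The transfer operator}

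Let $\Delta:=\{\bx\ge0:|\bx|=1\}$. For $\bx\in\Delta$ we have $1\le|\bx M_v|\le\|v\|$, and we
put $\bx\cdot v:=\bx M_v/|\bx M_v|$. On $\Delta$ one has
$|\bx\wedge\bx'|\le|\bx-\bx'|\le2|\bx\wedge\bx'|$, and therefore
\begin{equation}\label{proj}
|\bx\cdot v-\bx'\cdot v|\le\frac{2\,d(v)^2\,|\bx-\bx'|}{|\bx M_v|\,|\bx'M_v|}.
\end{equation}
Let $\sX$ be the Banach algebra of complex $\frac12$-H\"older functions on $\Delta$. Its norm
is $\|\varphi\|_\sX=\|\varphi\|_\infty+[\varphi]$, where $[\varphi]$ is the H\"older constant.
Define
\[
\sL_q\varphi(\bx):=\sum_{e=0}^3|\bx M_e|^q\varphi(\bx\cdot e),\qquad\text{so that}\qquad
\sL_q^n\varphi(\bx)=\sum_{|v|=n}|\bx M_v|^q\varphi(\bx\cdot v).
\]
The maps $\bx\mapsto\bx\cdot e$ and $\bx\mapsto\ln|\bx M_e|$ are Lipschitz. So $\sL_q$ is a
bounded operator on $\sX$, and it is an entire function of $q$.

\begin{lemma}\label{leeig}{\em (Leading eigenvalue)}
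For real $q>1$, the number $\lambda(q)$ is an isolated, algebraically simple eigenvalue of
$\sL_q$. If $\Pi_q$ is its spectral projection, then $h_q:=\Pi_q1$ satisfies
$h_q(\bx)\ge C^{-1}\bx(\emptyset)^q$.
\end{lemma}

\paragraph{Proof.} We drop the subscript $q$.

\paragraph{Claim 1.} {\em The powers of $\lambda^{-1}\sL$ are bounded, and the essential
spectral radius of $\sL$ is less than $\lambda$.}\medskip

We have $\|\sL^n\varphi\|_\infty\le S_n\|\varphi\|_\infty$. For a given $v$, name
$\bx,\bx'$ so that $|\bx M_v|\le|\bx'M_v|$. By (\ref{proj}), the terms indexed by $v$ in
$\sL^n\varphi(\bx)$ and $\sL^n\varphi(\bx')$ differ by at most
\[
q\|v\|^q\|\varphi\|_\infty|\bx-\bx'|+\sqrt2\,\|v\|^{q-1}d(v)\,[\varphi]\,|\bx-\bx'|^{1/2}.
\]
H\"older's inequality and Lemmas \ref{letwo} and \ref{lecontr} give
$\sum_{|v|=n}\|v\|^{q-1}d(v)=o(\lambda^n)$. Thus
\begin{equation}\label{LY}
\|\sL^n\varphi\|_\sX\le C\lambda^n\|\varphi\|_\infty+o(\lambda^n)[\varphi],
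\end{equation}
which proves the first assertion.

Since $\Delta$ is not compact, a second estimate is needed. Let $\Delta_n$ be the compact set
of vectors in $\Delta$ supported on words of length at most $n$. By (\ref{first}), all but
at most one unit of the mass of $\bx M_v$ lies on such words. So $\bx\cdot v$ is within
$2/|\bx M_v|$ of $\Delta_n$. H\"older's inequality gives
$\sum_{|v|=n}\|v\|^{q-1/2}\le C\lambda^n\eta^{n/2}$, and hence
\[
\|\sL^n\varphi\|_\infty\le C\lambda^n\sup_{\Delta_n}|\varphi|+o(\lambda^n)[\varphi].
\]
Applying (\ref{LY}) to $\sL^n\varphi$, we obtain
\[
\|\sL^{2n}\varphi\|_\sX\le C\lambda^{2n}\sup_{\Delta_n}|\varphi|+o(\lambda^{2n})\|\varphi\|_\sX .
\]
By the Arzel\`a--Ascoli theorem, the unit ball of $\sX$ is totally bounded for the seminorm
$\sup_{\Delta_n}|\varphi|$. So for large $n$ its image under $\sL^{2n}$ is covered by finitely
many balls of radius $\frac12\lambda^{2n}$. By Nussbaum's formula \cite{Nu}, if the image of
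the unit ball under $\sL^m$ is covered by finitely many balls of radius $R$, then the
essential spectral radius is at most $R^{1/m}$. This proves Claim 1.\medskip

By Claim 1, the spectrum of $\sL$ in $|z|\ge\lambda$ consists of at most finitely many isolated
semisimple eigenvalues of modulus $\lambda$. So the Ces\`aro means of $\lambda^{-n}\sL^n$
converge to the spectral projection $\Pi$ at $\lambda$, which is therefore a positive
operator. Since $\sL^n1(\bx)\ge\bx(\emptyset)^qZ_n$, Lemma \ref{letwo} gives
$h(\bx)\ge C^{-1}\bx(\emptyset)^q$. In particular $\lambda$ is an eigenvalue, and
$h(\hat\xi)>0$ at the point $\hat\xi:=\xi/2\in\Delta$.

\paragraph{Claim 2.} {\em If $\psi\in\sX$, $\psi\ge0$, $\sL\psi=\lambda\psi$ and
$\psi(\hat\xi)>0$, then $\psi\ge\eps h$ for some $\eps>0$.}\medskip

Put $\zeta:=(1-\eta)/2$. By (\ref{run}), $\bx\cdot\omega_k\to\hat\xi$ uniformly on the set
$\{\bx(\emptyset)\ge\zeta\}$. Since $\psi(\bx)\ge\lambda^{-k}\psi(\bx\cdot\omega_k)$, we have
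$\psi\ge\eps_1>0$ on that set. Hence for every $\bx\in\Delta$ and every $n$,
\[
\psi(\bx)=\lambda^{-n}\sL^n\psi(\bx)\ge
\eps_1\lambda^{-n}\sum_{|v|=n}\Big((\bx M_v)(\emptyset)^q-\zeta^q|\bx M_v|^q\Big).
\]
Let $H$ and $H_0$ be the upper limits, as $n\to\infty$, of $\av{v\mapsto|\bx M_v|}_n$ and
$\av{v\mapsto(\bx M_v)(\emptyset)}_n$. By (\ref{mass}) and Minkowski's inequality,
$H\le H_0/(1-\eta)$, that is, $H_0\ge2\zeta H$. Also $H^q\ge h(\bx)$. So
$\psi(\bx)\ge\eps_1(H_0^q-\zeta^qH^q)\ge\eps_1\zeta^qh(\bx)$, proving Claim 2.\medskip

Let $\varphi$ be a real eigenfunction for $\lambda$. Positivity of $\Pi$ gives
$|\varphi|\le\|\varphi\|_\infty h$, so there is a least real $t$ with $th-\varphi\ge0$.
By Claim 2 and minimality, $th-\varphi$ vanishes at $\hat\xi$. Thus
$\varphi\le(\varphi(\hat\xi)/h(\hat\xi))\,h$. The same argument for $-\varphi$ gives equality.
As $\sL$ commutes with complex conjugation, the eigenspace is spanned by $h$. $~~\Box$

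\paragraph{Proof of Theorem \ref{than}.}
An isolated simple eigenvalue of an analytic family of operators continues analytically,
together with its projection, and remains the only spectral point in a small disc
(\cite[Ch.~VII, \S1.3]{Ka}). The function $\lambda(q)$ is continuous on $(1,\infty)$, since $P$
is convex, and it is always an eigenvalue. So it agrees with this continuation. Hence $P(q)$
and $h_q\in\sX$ are real-analytic in $q$.

Put $p:=\ln\lambda=(\ln4)P$, and suppose that $p''(q)=0$ for some $q>1$. Below, primes denote
derivatives with respect to the parameter, evaluated at this $q$. Put
$X_v:=\ln A(v)-|v|p'$. We first show that
\begin{equation}\label{var}
\lambda^{-n}\sum_{|v|=n}a(v)^qX_v^2\le C\qquad\text{for all }n .
\end{equation}
Differentiate twice the identity
$\sum_{|v|=n}\lambda(q)^{-n}A(v)^qh_q(\delta_\emptyset\cdot v)=h_q(\delta_\emptyset)$.
With $w_v:=\lambda^{-n}A(v)^q$ this gives
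\[
\sum_{|v|=n}w_v\,\big(X_v^2h+2X_vh'+h''\big)(\delta_\emptyset\cdot v)=h''(\delta_\emptyset).
\]
For small real $t$ we have $0\le h_{q+t}\le h+th'+Ct^2$ on $\Delta$. As $h$ is bounded, this
implies $|h'|\le C\sqrt h$. Also $\sum w_v\le C$. By the Cauchy--Schwarz inequality,
$Q:=\sum w_vX_v^2h(\delta_\emptyset\cdot v)$ satisfies $Q\le C+C\sqrt Q$, so it is bounded.
Since $w_vh(\delta_\emptyset\cdot v)\ge C^{-1}\lambda^{-n}a(v)^q$, (\ref{var}) follows.

We now contradict (\ref{var}) by inserting a long run. Put
$g(u):=a(u)\one[a(u)\ge e^{|u|p'-2K}]$. If $g(u)\ne a(u)$, then $X_u<-K$ or
$a(u)<e^{-K}A(u)$. So (\ref{var}) and Lemma \ref{letwo} give, for a large fixed $K$ and all $j$,
\[
\av g_j^q\ge\av a_j^q-CK^{-2}-Ce^{-qK}\ge c_0>0 .
\]
Apply Lemma \ref{leins} with $g'=g$ and $\eps_k=2^{-k}\|\omega_k\|=O(1)$. Take
$J=\lceil T/\gamma_k\rceil$, with $T>0$ small and fixed. For each large $k$ we get an $n$ with
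$\av{F_k}_n^q\ge\frac12c_0^2T$. By (\ref{super}), $F_k\le a$, and $F_k(v)>0$ implies
\[
X_v\ge\ln F_k(v)-np'\ge k(\ln2-p')-4K .
\]
By (\ref{slope}), $p'<\ln2$. So the left side of (\ref{var}) is unbounded, a contradiction.
$~~\Box$

\section{The Dimension Spectra}\label{secspec}

\subsection{Global level sets}

\paragraph{Proof of Theorem \ref{thspec}.}
Put $I(\alpha):=\inf_{q\ge1}(P(q)-q\alpha)$ for $0\le\alpha\le\frac12$. Then $I(0)=1$, and
$I(\frac12)=0$ because $P(q)-q/2$ is positive and tends to $0$. Being concave and upper
semicontinuous, $I$ is continuous on $[0,\frac12]$.

By Theorem \ref{than}, Lemma \ref{lenear} and (\ref{slope}), $P'$ is an analytic
diffeomorphism of $(1,\infty)$ onto $(0,\frac12)$. Let $q(\alpha)$ be its inverse. On
$(0,\frac12)$ we have
\[
I(\alpha)=P(q(\alpha))-\alpha q(\alpha),\qquad I'(\alpha)=-q(\alpha),\qquad
I''(\alpha)=-1/P''(q(\alpha))<0 .
\]
Further, $I(\alpha)=1-\alpha+\inf_{t\ge0}(P(1+t)-1-t\alpha)$, and the minimizer tends to $0$
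with $\alpha$. So Lemma \ref{lenear} gives the expansion in (3) for $I$.
It remains to prove (1), which follows from the next two claims.

\paragraph{Claim 1.} {\em The set $\{y:\ubd L(y)\ge\alpha\}$ has Hausdorff dimension at most
$I(\alpha)$.}\medskip

This is trivial for $\alpha=0$. Let $0<\beta<\alpha$ and $q\ge1$. By Lemma \ref{lecover},
each $y$ in the set has $a(y|n)\ge4^{\beta n}$ for infinitely many $n$. The number of words $v$
of length $n$ with $a(v)\ge4^{\beta n}$ is at most
$Z_n(q)4^{-q\beta n}\le4^{n(P(q)-q\beta)}$, and each determines an interval of length $4^{-n}$.
So the dimension is at most $P(q)-q\beta$. Let $\beta\to\alpha$ and take the infimum over $q$.

\paragraph{Claim 2.} {\em The set $\{y:\dim_HL(y)=\ubd L(y)=\alpha\}$ is nonempty and has
Hausdorff dimension at least $I(\alpha)$.}\medskip

For $\alpha=0$ it has full measure, by Theorem \ref{thord}. For $\alpha=\frac12$ it contains
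$\frac23=0.222\cdots$, by $a(\omega_n)=2^n$ and Lemmas \ref{lecover} and \ref{lemoran}.
Otherwise write $\alpha=P'(q)$ with $q>1$. For $\eps>0$ let
\[
E_n:=\{v:\ |v|=n,\ \ a(v)\ge4^{(\alpha-\eps)n},\ \ \|v\|\le4^{(\alpha+\eps)n}\}.
\]
For a small fixed $t>0$, Lemma \ref{letwo} gives
\[
\sum_{|v|=n,\ v\notin E_n}a(v)^q\le Z_n(q-t)\,4^{t(\alpha-\eps)n}+S_n(q+t)\,4^{-t(\alpha+\eps)n}
=o(\lambda(q)^n),
\]
because $P(q\pm t)=P(q)\pm t\alpha+o(t)$. Since $Z_n(q)\ge C^{-1}\lambda(q)^n$, it follows that
$|E_n|\ge(2C)^{-1}4^{n(P(q)-q\alpha-q\eps)}$ for large $n$. Now let $\eps=\eps_n$ tend to $0$
slowly enough that this bound still holds for all $n\ge n_0$. By Lemma \ref{lemoran}, the
numbers $y=0.v_{n_0}v_{n_0+1}\cdots$ with $v_n\in E_n$ form a set of dimension at least
$P(q)-q\alpha=I(\alpha)$.

Fix such a $y$. Its level set contains every concatenation of balanced words with labels
$v_{n_0},v_{n_0+1},\dots$, so Lemma \ref{lemoran} gives $\dim_HL(y)\ge\alpha$. Each $v_n$ ends in
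$0$ or $2$, so the displayed expansion of $y$ is the one used in Lemma \ref{lecover}. That
lemma and the bound $A(v_{n_0}\cdots v_n)\le\prod_{j=n_0}^n\|v_j\|$ give
$\ubd L(y)\le\alpha$. This proves Claim 2 and the theorem. $~~\Box$

\subsection{Local level sets}

\paragraph{Proof of Theorem \ref{thloc}.}
Let $I^*(\alpha)$ be the expression in the theorem, and put
$P^*(q):=\log_4\lambda^*(q)=q-\frac12\log_2(2^q-1)$. Then
\[
I^*(\alpha)=\inf_{q>1}\big(P^*(q)-q\alpha\big).
\]
Indeed, for $0<\alpha<\frac12$ the infimum is attained at $2^q=(2-2\alpha)/(1-2\alpha)$, and the
endpoint values arise as $q\to1$ and $q\to\infty$.

Let $B_{n,k}$ be the set of binary words of length $2n$ made of $k$ blocks, each beginning
with $0$. By the ballot formula (\cite[Ch.~III]{Fe}),
$|B_{n,k}|=\frac k{2n-k}\binom{2n-k}n$ for $1\le k\le n$. With
$k=\max(1,\lfloor2\alpha n\rfloor)$, Stirling's formula gives
$\frac1n\log_4|B_{n,k}|\to I^*(\alpha)$. Concatenate one word from each of these sets, for
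$n=1,2,\dots$. By Lemma \ref{lemoran} the resulting points $x\in\Omega^L$ form a set of
dimension at least $I^*(\alpha)$. The blocks of such an $x$ can be complemented independently,
so the same lemma gives $\dim_HL_x^{loc}\ge\alpha$. Hence $f^*_\tau(\alpha)\ge I^*(\alpha)$.

The reverse inequality is trivial for $\alpha=0$. Let $x\in\Omega^L$ have
$\dim_HL_x^{loc}\ge\alpha>\beta>0$. The set $L_x^{loc}$ has at most $2^{k_n(x)+1}$ prefixes of
length $2n$, so $k_n(x)\ge2\beta n$ for all large $n$. Thus for infinitely many $n$, the point $x$
has a prefix in $\bigcup_{k\ge2\beta n}B_{n,k}$. For $q>1$ the numbers
$Z_n^*:=\sum_k2^{qk}|B_{n,k}|$ are supermultiplicative and have generating function
$1/(1-g_q(z))$, with $g_q$ as in (\ref{gq}). So $Z_n^*\le\lambda^*(q)^n$, and the union has at
most $4^{n(P^*(q)-q\beta)}$ elements. As in Claim 1 above, $f^*_\tau(\alpha)\le I^*(\alpha)$.

Finally let $0<\alpha<\frac12$ and $q=q(\alpha)>1$. Lemma \ref{lestrict} gives
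\[
f_\tau(\alpha)=P(q)-q\alpha>P^*(q)-q\alpha\ge f^*_\tau(\alpha).
\]
Also $f_\tau(\alpha)<1-\alpha$, because $f_\tau(0)=1$ and $f_\tau'<-1$. $~~\Box$

\begin{thebibliography}{99}

\bibitem{A1} P. C. Allaart, How large are the level sets of the Takagi function?,
Monatsh. Math. {\bf 167} (2012), 311--331.

\bibitem{A2} P. C. Allaart, The finite cardinalities of level sets of the Takagi function,
J. Math. Anal. Appl. {\bf 388} (2012), 1117--1129.

\bibitem{AK} P. C. Allaart and K. Kawamura, The Takagi function: a survey,
Real Anal. Exchange {\bf 37} (2011/12), 1--54; arXiv:1110.1691.

\bibitem{ABDF} E. de Amo, I. Bhouri, M. D\'{\i}az Carrillo and J. Fern\'andez-S\'anchez,
The Hausdorff dimension of the level sets of Takagi's function,
Nonlinear Anal. {\bf 74} (2011), 5081--5087.

\bibitem{BFS} B. B\'ar\'any, A. Ferguson and K. Simon, Slicing the Sierpi\'nski gasket,
arXiv:1301.7077.

\bibitem{Bu} Z. Buczolich, Irregular 1-sets on the graphs of continuous functions,
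Acta Math. Hungar. {\bf 121} (2008), 371--393.

\bibitem{Fe} W. Feller, {\em An Introduction to Probability Theory and Its Applications},
Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{FL} D.-J. Feng and K.-S. Lau, The pressure function for products of non-negative
matrices, arXiv:math/0205028.

\bibitem{GL} Y. Guivarc'h and \'E. Le Page, Spectral gap properties for linear random walks
and Pareto's asymptotics for affine stochastic recursions, arXiv:1204.6004.

\bibitem{Ha} A. Hautec{\oe}ur, Analyticity of the pressure function for products of matrices,
arXiv:2501.03590.

\bibitem{Ji} L. Jiang, Positive measure and level sets of the Takagi function,
arXiv:2609.34377.

\bibitem{Ka} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ke} H. Kesten, Random difference equations and renewal theory for products of random
matrices, Acta Math. {\bf 131} (1973), 207--248.

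\bibitem{LM0} J. C. Lagarias and Z. Maddock, Level sets of the Takagi function: local level
sets, Monatsh. Math. {\bf 166} (2012), 201--238.

\bibitem{LM} J. C. Lagarias and Z. Maddock, Level sets of the Takagi function: generic level
sets, Indiana Univ. Math. J. {\bf 60} (2011), 1857--1884; arXiv:1011.3183.

\bibitem{Nu} R. D. Nussbaum, The radius of the essential spectrum,
Duke Math. J. {\bf 37} (1970), 473--478.

\bibitem{Ta} T. Takagi, A simple example of the continuous function without derivative,
Proc. Phys.-Math. Soc. Japan {\bf 1} (1903), 176--177.

\end{thebibliography}

\end{document}
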